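\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{\mathrm{op}}

\title[$\mathcal{GP}\not\subseteq\mathcal{GF}$ for finitely presented modules over perfect rings]{$\mathcal{GP}\not\subseteq\mathcal{GF}$ for finitely presented modules over perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

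\begin{document}
\begin{abstract}
We construct a left and right perfect ring $R$ and an element $r\in R$ such that $R/Rr$ is Gorenstein projective and has infinite Gorenstein flat dimension. Thus finitely presented Gorenstein projective modules need not be Gorenstein flat, and neither need Ding projective modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a ring with identity, and let $\mathbf P$ be an acyclic complex of projective left $R$-modules.
The cycles of $\mathbf P$ are called \emph{Gorenstein projective} if $\mathbf P$ stays acyclic under $\Hom_R(-,Q)$ for all projective $Q$, and \emph{Ding projective} if it does so for all flat $Q$.
They are called \emph{projectively coresolved Gorenstein flat} if $\mathbf P$ stays acyclic under $E\otimes_R-$ for all injective right modules $E$.
Allowing flat terms in this last definition gives the \emph{Gorenstein flat} modules.
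The four classes are written $\mathcal{GP}(R)$, $\mathcal{DP}(R)$, $\mathcal{PGF}(R)$ and $\mathcal{GF}(R)$.
We write $\operatorname{FPD}(R)$ for the supremum of the finite projective dimensions of left $R$-modules.

\medskip

Gorenstein projective and Gorenstein flat modules go back to \cite{EJ} and \cite{EJT}.
Ding projective modules were introduced in \cite{DLM} and received their present name in \cite{gillespie}.
By a theorem of \v{S}aroch and \v{S}\v{t}ov\'{i}\v{c}ek \cite[Theorem~4.4]{SS}, one always has
\[
\mathcal{PGF}(R)\subseteq\mathcal{DP}(R)\subseteq\mathcal{GP}(R).
\]
Holm asked whether $\mathcal{GP}(R)\subseteq\mathcal{GF}(R)$, which holds exactly when these three classes coincide \cite{iacob}.
Zhang has recently given counterexamples over commutative coherent rings \cite{zhang1} and over two-sided coherent algebras \cite{zhang2}.

\medskip

The positive results are of two kinds: some restrict the flat modules over the ring, and others restrict the size of the module.
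In 2004, Holm obtained the inclusion when $R$ is right coherent and $\operatorname{FPD}(R)<\infty$ \cite[Proposition~3.4]{holm}.
In 2009, Ding, Li and Mao obtained $\mathcal{DP}(R)\subseteq\mathcal{GF}(R)$ for every right coherent ring \cite{DLM}.
In 2018, Christensen and Kato treated commutative coherent rings whose flat modules have bounded projective dimension \cite{CK}.
In 2026, Hua, Li and Zhang proved $\mathcal{PGF}(R)=\mathcal{GP}(R)$ for all module-finite algebras over commutative Noetherian rings \cite{HLZ}.
As for small modules, it is well known that over a left coherent ring a finitely presented Gorenstein projective module is a cycle of a totally acyclic complex of finitely generated projectives, and so is Gorenstein flat.
In 2026, Dai and Zhang showed over any ring that $\aleph_1$-generated strongly Gorenstein projective modules, and strongly $\aleph_1$-presented Gorenstein projective modules, are Gorenstein flat \cite[Propositions~2.1 and~2.2]{DZ}.

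\medskip

The rings in \cite{zhang1,zhang2} are coherent, so the modules found there are neither Ding projective nor finitely presented.
This leaves three weaker forms of Holm's question over arbitrary rings.
Is a Gorenstein projective module Gorenstein flat if it is Ding projective, if it is finitely presented, or if $\operatorname{FPD}(R)<\infty$?
We answer all three in the negative, in ZFC, and we do so over perfect rings, where every flat module is projective.
Throughout, \emph{perfect} means left and right perfect.

\begin{theorem*}
$(1)$ \ There are a perfect ring $R$, an element $r\in R$ and an injective right $R$-module $E$ such that $M=R/Rr$ is Gorenstein projective and
\[
\mathrm{Tor}^R_n(E,M)\neq0\qquad\text{for all }n\geq3.
\]
In particular, $M$ is a finitely presented Ding projective module of infinite Gorenstein flat dimension.

$(2)$ \ There is a perfect ring $R'$ with $\operatorname{FPD}(R')=0$ and $\mathcal{GP}(R')\not\subseteq\mathcal{GF}(R')$.
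\end{theorem*}

Several ingredients of the proof are borrowed.
Lemma~\ref{lem_vanish} is a vanishing statement of a classical type, proved by the induction on cardinality familiar from Goblot \cite{goblot} and Mitchell \cite{mitchell}.
The ring $B$ below is a variant of the example of Schulz \cite{schulz}, and the passage to an endomorphism ring in Lemma~\ref{lem_D} follows Auslander and Reiten \cite{AR}.
Triangular matrix rings were applied to Holm's question in \cite{zhang2}, and the use of dual numbers in Lemma~\ref{lem_FPD} is as in \cite{RZ}.
The main new steps are the realization of a large complex over a perfect algebra (Lemmas~\ref{lem_L} and~\ref{lem_Lambda}), and its conversion into a cyclically presented module (Proposition~\ref{prop_key}).

\section{Proof of the main theorem}

Fix the field $k=\mathbb F_2((t))$. Since the characteristic is $2$, no signs occur.
Unadorned tensor products are over $k$, and $(-)^*=\Hom_k(-,k)$.
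Modules are left modules unless we say otherwise.

Let $\Omega$ be a set of cardinality $\aleph_\omega$, and let $V$ be the vector space whose basis is the set of finite subsets of $\Omega$.
For a finite $S\subseteq\Omega$, let $V_S\subseteq V$ be spanned by the subsets disjoint from $S$.
For $i\in\Omega$, let $\rho_i\in\End_k(V)$ kill the basis elements containing $i$ and fix the others.
These operators commute, and $\rho_iV_S=V_{S\cup\{i\}}$.
For $\Gamma\subseteq\Omega$ and a vector space $W$, define a cochain complex $C(\Gamma,W)$ by
\[
C^p(\Gamma,W)=\prod_{S\subseteq\Gamma,\ |S|=p}V_S\otimes W,
\qquad
(\delta c)_S=\sum_{i\in S}\rho_i\,c_{S\setminus\{i\}}.
\]
Restriction to a subset of $\Gamma$ is a map of complexes.

\begin{lemma}\label{lem_vanish}
If $|\Gamma|\geq\aleph_p$, then $H^p(C(\Gamma,W))=0$.
\end{lemma}

\begin{proof}
An element of $V\otimes W$ is fixed by all but finitely many $\rho_i$.
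A $0$-cocycle is killed by infinitely many $\rho_i$, so it is zero.
Now let $p\geq1$, assume the lemma for $p-1$, and let $c$ be a $p$-cocycle.

First we show that $c$ restricts to a coboundary on each $\Delta\subseteq\Gamma$ with $|\Delta|<|\Gamma|$.
As $\Gamma$ is uncountable, there is $i\in\Gamma\setminus\Delta$ such that $\rho_ic_S=c_S$ for all $S\subseteq\Delta$ of size $p$.
For $T\subseteq\Delta$ of size $p-1$, put $b_T=c_{T\cup\{i\}}\in V_T\otimes W$.
Then $0=(\delta c)_{S\cup\{i\}}=c_S+(\delta b)_S$, as required.

Write $\Gamma$ as the union of a continuous well-ordered chain of subsets $\Gamma_\gamma$ with $\aleph_{p-1}\leq|\Gamma_\gamma|<|\Gamma|$.
We choose cochains $b_\gamma$ on $\Gamma_\gamma$ which extend one another and satisfy $\delta b_\gamma=c|_{\Gamma_\gamma}$.
The first exists by the previous paragraph, and at limit stages we take the union.
Given $b_\gamma$, choose $b'$ on $\Gamma_{\gamma+1}$ with $\delta b'=c|_{\Gamma_{\gamma+1}}$.
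By the induction hypothesis, the cocycle $b'|_{\Gamma_\gamma}+b_\gamma$ equals $\delta u$ for some $u$, where $u=0$ if $p=1$.
Extend $u$ by zero to $\Gamma_{\gamma+1}$ and put $b_{\gamma+1}=b'+\delta u$.
The union $b$ of all the $b_\gamma$ satisfies $\delta b=c$.
\end{proof}

The operators in $C(\Omega,W)$ admit infinite sequences with all successive composites nonzero, which no radical of a perfect ring can accommodate. We therefore replace this complex by the homotopy limit of its truncations.

Let $C_m$ be the quotient of $C(\Omega,W)$ by its terms of degree $>m$, and let $\pi\colon C_{m+1}\to C_m$ be the projection. Put
\[
\theta\colon\prod_{m\geq0}C_m\longrightarrow\prod_{m\geq0}C_m,\qquad (c_m)_m\longmapsto(c_m+\pi c_{m+1})_m.
\]
Let $L(W)$ be the complex with terms $L^n(W)=\prod_mC_m^n\times\prod_mC_m^{n-1}$ and differential $(c,c')\mapsto(\delta c,\theta c+\delta c')$.

To write $L(W)$ as a matrix, call $\sigma=(m,S,\nu)$ a \emph{cell} if $m\geq0$, $S\subseteq\Omega$, $|S|\leq m$ and $\nu\in\{0,1\}$.
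Put $|\sigma|=|S|+\nu$ and $V_\sigma=V_S$.
Then $L^n(W)=\prod_{|\sigma|=n}V_\sigma\otimes W$, and the differential has the following nonzero entries $d_{\tau\sigma}\colon V_\sigma\to V_\tau$, tensored with $W$:
\[
\begin{aligned}
d_{\tau\sigma}&=\rho_i &&\text{if }\tau=(m,S,\nu),\ \sigma=(m,S\setminus\{i\},\nu)\text{ and }i\in S;\\
d_{\tau\sigma}&=1 &&\text{if }\tau=(m,S,1),\text{ and }\sigma=(m,S,0)\text{ or }\sigma=(m+1,S,0).
\end{aligned}
\]
Write $\sigma\to\tau$ in these cases.
For each $\tau$ there are only finitely many such $\sigma$.
So the transposed maps define a chain complex $L^\vee$ with $L^\vee_n=\bigoplus_{|\sigma|=n}V_\sigma^*$.

\begin{lemma}\label{lem_L}
The complex $L(W)$ is acyclic for every $W$, and $H_0(L^\vee)\neq0$.
For each cell $\sigma$, there is a finite bound on the lengths of the paths $\sigma_0\to\sigma_1\to\cdots\to\sigma_l$ which begin or end at $\sigma$.
\end{lemma}

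\begin{proof}
The map $\theta$ is surjective with kernel $C(\Omega,W)$.
Hence $L(W)$ is quasi-isomorphic to $C(\Omega,W)$, which is acyclic by Lemma~\ref{lem_vanish}.

Let $\chi\in V^*$ take the value $1$ on every basis element, and place it in the summand of $L^\vee_0=\bigoplus_mV^*$ indexed by $(0,\varnothing,0)$.
The summation map $L^\vee_0\to V^*$ kills the boundaries coming from the cells $(m,\varnothing,1)$.
So if $\chi$ were a boundary, then $\chi=\sum_{i\in S}\psi_i\rho_i$ for a finite set $S$ and functionals $\psi_i$.
Evaluating at the basis element $S$ gives $1=0$.
Thus $H_0(L^\vee)\neq0$.

Each arrow raises the degree by one and does not raise the first coordinate, and $|(m,S,\nu)|\leq m+1$.
Hence a path beginning at $(m,S,\nu)$ has length at most $m+1$.
A path ending at $\sigma$ has length at most $|\sigma|$.
\end{proof}

Call an ideal \emph{T-nilpotent} if, for every sequence $r_1,r_2,\ldots$ of its elements, one has $r_1\cdots r_n=0=r_n\cdots r_1$ for large $n$.

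\begin{fact}\label{fact}
A ring is perfect if and only if its Jacobson radical is T-nilpotent with semisimple quotient. In that case flat modules are projective, and every module has a projective cover \cite[Theorem~P]{bass}.
It follows that a ring is perfect whenever it has a T-nilpotent ideal with perfect quotient.
Indeed, such an ideal lies in the radical, and any sequence in the radical can be cut into blocks whose products lie in the ideal.
\end{fact}

We now realize $L(W)$ by projective modules.
Put $N_2=\bigoplus_\sigma V_\sigma$, let $N_1$ be a vector space of dimension $\aleph_\omega$, and put $N=N_1\oplus N_2$, with projections $f_1$ and $f_2$.
Regard $d_{\tau\sigma}$ as an endomorphism of $N$ which vanishes on all summands other than $V_\sigma$.
For each cell $\sigma$, choose $\alpha_\sigma\in\End_k(N)$ which kills $N_2$ and maps $N_1$ isomorphically onto $\bigoplus_{\sigma'\neq\sigma}V_{\sigma'}$.
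This is possible because both spaces have dimension $\aleph_\omega$.
Let $J$ be the span of all nonempty words in the operators $d_{\tau\sigma}$ and $\alpha_\sigma$.
Then
\[
\Lambda=kf_1+kf_2+J
\]
is a subalgebra of $\End_k(N)$, and $J$ is an ideal of $\Lambda$.

\begin{lemma}\label{lem_Lambda}
$(1)$ \ For each $r\in J$ there is $n$ with $rJ^n=0$ and $J^nrJ=0$. Hence $J$ is T-nilpotent and $\Lambda/J\cong k\times k$.

$(2)$ \ There is a complex $\mathbf X$ of projective $\Lambda$-modules, concentrated in homological degrees $\geq1$, such that $\Hom_\Lambda(\mathbf X,N\otimes W)$ is acyclic for every vector space $W$, while $H_2(N^*\otimes_\Lambda\mathbf X)\neq0$.
\end{lemma}

\begin{proof}
$(1)$ We have $\alpha_\sigma J=0$, since $JN\subseteq N_2$. Also $d_{\tau\sigma}d_{\tau'\sigma'}=0$ unless $\sigma=\tau'$.
So a nonzero word is a product of operators $d_{\tau\sigma}$ along a path, possibly empty, followed on the right by at most one $\alpha_\sigma$.
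It is enough to treat a word $r$.
If $r$ ends in some $\alpha_\sigma$, then $rJ=0$.
Otherwise $rJ^n=0=J^nr$ for large $n$, by the bounds in Lemma~\ref{lem_L}.

For a sequence in $J$ we have $r_1\cdots r_{n+1}\in r_1J^n$ and $r_{n+2}\cdots r_1\in J^nr_2J$, so $J$ is T-nilpotent.
In particular, $J$ contains no nonzero linear combination of $f_1$ and $f_2$.

$(2)$ For each cell $\sigma$, take a copy of $\Lambda f_2$ with generator $[\sigma]$ in degree $|\sigma|+2$, and a copy of $\Lambda f_1$ with generator $[\sigma]'$ in degree $|\sigma|+1$.
Let $\mathbf X$ be their direct sum, with differential
\[
\partial[\tau]=\sum_{\sigma\to\tau}d_{\tau\sigma}[\sigma]+\alpha_\tau[\tau]',\qquad\partial[\tau]'=0.
\]
Then $\partial^2=0$, because $d_{\tau\sigma}\alpha_\sigma=0$ and the matrix $(d_{\tau\sigma})$ has square zero.

In $\Hom_\Lambda(\mathbf X,N\otimes W)$, the generator $[\sigma]'$ contributes a factor $N_1\otimes W$.
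The generator $[\sigma]$ contributes
\[
N_2\otimes W=(V_\sigma\otimes W)\oplus(\alpha_\sigma N_1\otimes W).
\]
The differential maps $N_1\otimes W$ isomorphically onto $\alpha_\sigma N_1\otimes W$, kills the latter, and acts on the factors $V_\sigma\otimes W$ by the matrix $(d_{\tau\sigma})$.
So this complex is the direct sum of a contractible complex and a shift of $L(W)$.
The same decomposition shows that $N^*\otimes_\Lambda\mathbf X$ is the direct sum of a contractible complex and $L^\vee$, shifted up by $2$.
Now apply Lemma~\ref{lem_L}.
\end{proof}

Next we introduce a small ring, which will be used twice.
Let $K=\overline{\mathbb F}_2((t))$, and let $\phi$ be the $k$-automorphism of $K$ which squares the coefficients of a Laurent series. Then
\begin{equation}\label{eq_phi}
\phi+t^n\text{ is bijective on }K\text{ for }n\neq0,\qquad \phi+1\text{ is surjective with kernel }k.
\end{equation}
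Indeed, $\phi+t^n$ equals $\phi(1+t^n\phi^{-1})$ for $n>0$ and $t^n(1+t^{-n}\phi)$ for $n<0$, and in each case the second factor is inverted by a geometric series.
The assertion for $n=0$ is checked coefficientwise.

Let $B$ be generated over $K$ by $x$ and $y$, subject to
\[
xa=\phi(a)x,\quad ya=ay\quad(a\in K),\qquad x^2=y^2=0,\qquad xy=tyx.
\]
It is the quotient by $(x^2,y^2)$ of a skew polynomial ring in $x$ over $K[y]$.
So $B=K\oplus Kx\oplus Ky\oplus Kyx$ is a local $k$-algebra with radical cube zero.
For $n\in\mathbb Z$, put $z_n=x+t^ny$.

\begin{lemma}\label{lem_B}
For every $n\in\mathbb Z$, left multiplication by $z_{n+1}$ on $B$ has kernel $z_nB$, and right multiplication by $z_n$ has kernel $Bz_{n+1}$.
\end{lemma}

\begin{proof}
Grade $B$ by giving $x$ and $y$ degree one. For $a,b\in K$ we have
\[
\begin{aligned}
z_na&=\phi(a)x+t^nay,& z_n(ax+by)&=(t\phi(b)+t^na)yx,\\
az_n&=ax+t^nay,& (ax+by)z_n&=(t^{n+1}a+b)yx.
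\end{aligned}
\]
Thus both multiplications are injective in degree $0$ and map degree $1$ onto degree $2$.
In degree $1$, the kernel of $z_{n+1}\cdot$ is $z_nK$, and the kernel of $\cdot z_n$ is $Kz_{n+1}$.
\end{proof}

\begin{lemma}\label{lem_D}
There are a semiprimary $k$-algebra $D$ and a complex $\mathbf T$ of finitely generated projective $D$-modules, concentrated in degrees $\geq0$, with the following properties.
The complex $\Hom_D(\mathbf T,D)$ is acyclic.
For $\overline D=D/\rad D$, the complex $\Hom_D(\mathbf T,\overline D)$ has zero differential and is nonzero in every degree $\geq0$.
\end{lemma}

\begin{proof}
Put $Z=B/Bz_0$ and $G=B\oplus Z$, and consider the complex
\[
\mathbf Q\colon\quad\cdots\longrightarrow B\xrightarrow{\ \cdot z_1\ }B\xrightarrow{\ \cdot z_0\ }B\longrightarrow Z\longrightarrow0,
\]
with $Z$ in degree $0$.
By Lemma~\ref{lem_B} and the left exactness of $\Hom$, the complex $\Hom_B(\mathbf Q,B)$ is acyclic.
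The classes of $1$ and $y$ form a $K$-basis of $Z$, and in $Z$ we have
\[
z_n(a+by)=(\phi+t^n)(a)\,y.
\]
By \eqref{eq_phi}, multiplication by $z_n$ on $Z$ has image $Ky$ for $n\geq0$ and kernel $Ky$ for $n\geq1$.
So $\Hom_B(\mathbf Q,Z)$ is acyclic as well.

The ring $D=\End_B(G)^\op$ is semiprimary, since $G$ has finite length \cite[\S29]{AF}.
The functor $\Hom_B(G,-)$ is an equivalence from $\operatorname{add}G$ to the finitely generated projective $D$-modules.
Put $\mathbf T=\Hom_B(G,\mathbf Q)$.
Then $\Hom_D(\mathbf T,D)\cong\Hom_B(\mathbf Q,G)$ is acyclic.
The modules $B$ and $Z$ are indecomposable, being cyclic over a local ring, and no differential of $\mathbf Q$ is an isomorphism.
Hence the terms $T_j$, $j\geq0$, are indecomposable projective modules, and the differential of $\mathbf T$ has image in the radical.
This gives the last assertion.
\end{proof}

Put $A=\Lambda\otimes D$ and $N'=N\otimes\overline D$, and let $\mathbf F=\mathbf X\otimes\mathbf T$ be the total complex.
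It consists of projective $A$-modules and is concentrated in degrees $\geq1$.

\begin{lemma}\label{lem_A}
The algebra $A$ is perfect.
The complexes $\Hom_A(\mathbf F,Q)$ and $\Hom_A(\mathbf F,N'\otimes W)$ are acyclic for every projective $A$-module $Q$ and every vector space $W$.
Moreover, $H_n(N'^*\otimes_A\mathbf F)\neq0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The ideal $J\otimes D$ inherits from $J$ the first property in Lemma~\ref{lem_Lambda}$(1)$, so it is T-nilpotent.
The quotient by it is $D\times D$.
Hence $A$ is perfect by Fact~\ref{fact}.

For an $A$-module $Y$, we have $\Hom_A(\mathbf F,Y)\cong\Hom_\Lambda(\mathbf X,\Hom_D(\mathbf T,Y))$.
If $Y=A^{(I)}$, then
\[
\Hom_D(\mathbf T,Y)\cong\Lambda^{(I)}\otimes\Hom_D(\mathbf T,D)
\]
is contractible as a complex of $\Lambda$-modules.
This proves the assertion about projective modules.

Put $W_j=\Hom_D(T_j,\overline D)$.
If $Y=N'\otimes W$, then $\Hom_D(\mathbf T,Y)$ has terms $N\otimes W_j\otimes W$ and zero differential.
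So $\Hom_A(\mathbf F,Y)$ is a product of shifts of the complexes $\Hom_\Lambda(\mathbf X,N\otimes W_j\otimes W)$, which are acyclic by Lemma~\ref{lem_Lambda}.

Finally, $N'^*\otimes_D\mathbf T\cong\Hom_D(\mathbf T,N')^*$ has zero differential.
Its term $(N\otimes W_j)^*$ has $N^*$ as a direct summand over $\Lambda$, for each $j\geq0$.
Therefore $H_2(N^*\otimes_\Lambda\mathbf X)\neq0$ is a direct summand of $H_{j+2}(N'^*\otimes_A\mathbf F)$.
\end{proof}

For a $B$-module $Y$, write $Y_\bullet$ for the complex with $Y$ in every degree whose differential from degree $n$ to degree $n-1$ is the action of $z_{-n}$.
By Lemma~\ref{lem_B}, the complex $B_\bullet$ is acyclic.

\begin{proposition}\label{prop_key}
There are a perfect ring $R$, an element $r\in R$ and an injective right $R$-module $E$ such that $R/Rr$ is Gorenstein projective and $\mathrm{Tor}^R_n(E,R/Rr)\neq0$ for all $n\geq3$.
\end{proposition}

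\begin{proof}
\noindent\textbf{Step 1.}
We encode the differential $\partial$ of $\mathbf F$ in an action of $B$. Let
\[
U=\bigoplus_{m\geq1}F_m\otimes(Ku\oplus Kv),
\]
where $u$ and $v$ are symbols. This is a projective $A$-module.
Let $K$ act on the second factor. For $w\in F_m$ and $a\in K$, put
\[
\begin{aligned}
x(w\otimes au)&=w\otimes\phi(a)v,& y(w\otimes au)&=w\otimes t^mav+\partial w\otimes au,\\
x(w\otimes av)&=0,& y(w\otimes av)&=\partial w\otimes t^{-1}av.
\end{aligned}
\]
Both maps are $A$-linear, $x$ is $\phi$-semilinear, $y$ is $K$-linear, and $x^2=0$.
On $w\otimes av$, the maps $y^2$, $xy$ and $yx$ all vanish.
On $w\otimes au$ we get
\[
\begin{gathered}
y^2(w\otimes au)=2\,\partial w\otimes t^{m-1}av=0,\\
xy(w\otimes au)=\partial w\otimes\phi(a)v=t\,yx(w\otimes au).
\end{gathered}
\]
So $U$ carries a $B$-module structure which commutes with the action of $A$.

\medskip

\noindent\textbf{Step 2.}
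We construct a quasi-isomorphism $\iota\colon\mathbf F\to U_\bullet$ of complexes of $A$-modules.
For $w\in F_m$, the differential of $U_\bullet$ leaving degree $n$ is given by
\[
\begin{aligned}
z_{-n}(w\otimes au)&=w\otimes(\phi+t^{m-n})(a)\,v+t^{-n}\,\partial w\otimes au,\\
z_{-n}(w\otimes av)&=t^{-n-1}\,\partial w\otimes av.
\end{aligned}
\]
For $w\in F_n$, put $\iota(w)=t^{n(n+1)/2}\,w\otimes u$, placed in degree $n$.
Since $(\phi+1)(1)=0$, this is a chain map.

Filter $\mathbf F$ and $U_\bullet$ by the subcomplexes formed by the summands with $m\leq l$.
Both filtrations start at zero and are exhaustive, and $\iota$ respects them.
The $l$-th factor of $U_\bullet$ is $F_l\otimes\mathbf C$, where $\mathbf C$ has $Ku\oplus Kv$ in every degree, and its differential leaving degree $n$ is
\[
au+bv\longmapsto(\phi+t^{l-n})(a)\,v.
\]
By \eqref{eq_phi}, the homology of $\mathbf C$ is $ku$, concentrated in degree $l$.
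Thus $\iota$ is a quasi-isomorphism on each factor, and hence a quasi-isomorphism.

\medskip

\noindent\textbf{Step 3.}
Put $U'=U\oplus(N'\otimes B)$, where $B$ acts on $N'\otimes B$ by left multiplication on the second factor.
Then $U'$ is an $A$-$B^\op$-bimodule. Define
\[
R=\begin{pmatrix}A&U'\\0&B^\op\end{pmatrix},
\]
with diagonal idempotents $e_1$ and $e_2$.
The ideal $U'$ has square zero and quotient $A\times B^\op$, so $R$ is perfect by Lemma~\ref{lem_A} and Fact~\ref{fact}.
We view $A$-modules as $R$-modules through the projection $R\to A$.
Since $Re_1=A$, the complex $\mathbf F$ consists of projective $R$-modules.

Let $\mathbf Y$ be the complex with $Re_2$ in every degree whose differential leaving degree $n$ is right multiplication by $z_{-n}\in e_2Re_2=B^\op$.
It has the subcomplex
\[
e_1\mathbf Y=U_\bullet\oplus(N'\otimes B_\bullet),
\]
and the quotient is $B_\bullet$ as a complex of vector spaces.
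Since $B_\bullet$ is acyclic, Step~2 gives a quasi-isomorphism $\iota\colon\mathbf F\to\mathbf Y$ of complexes of projective $R$-modules.

Let $\mathbf P$ be its mapping cone.
Then $\mathbf P$ is acyclic and $P_n=Re_2\oplus F_{n-1}$.
In particular $P_1=P_0=Re_2$, and
\[
M=\operatorname{Coker}(P_1\to P_0)=Re_2/Rz_{-1}\cong R/Rr,\qquad\text{where }r=e_1+z_{-1}.
\]
The last isomorphism holds because $e_1r=e_1$ and $e_2r=z_{-1}$.

\medskip

\noindent\textbf{Step 4.}
We show that $\Hom_R(\mathbf P,R^{(I)})$ is acyclic for every set $I$.
The terms of $\Hom_R(\mathbf Y,R)$ are $e_2R=B^\op$, and its differentials are the right multiplications by the elements $z_n$ in $B$.
It is acyclic by Lemma~\ref{lem_B}, and hence so is $\Hom_R(\mathbf Y,R^{(I)})\cong\Hom_R(\mathbf Y,R)^{(I)}$.
On the other hand,
\[
\Hom_R(\mathbf F,R^{(I)})\cong\Hom_A(\mathbf F,(e_1R)^{(I)}),\qquad e_1R=A\oplus U\oplus(N'\otimes B).
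\]
As $A\oplus U$ is projective over $A$, this complex is acyclic by Lemma~\ref{lem_A}.
The degreewise split sequence $0\to\mathbf Y\to\mathbf P\to\mathbf F[1]\to0$ now gives the assertion.
Thus $M$ is Gorenstein projective.

\medskip

\noindent\textbf{Step 5.}
Let $E=({}_RR)^*$, an injective right $R$-module.
The complex $E\otimes_R\mathbf Y\cong\Hom_R(\mathbf Y,R)^*$ is acyclic by Step~4.
So for $n\geq1$ we have
\[
\mathrm{Tor}^R_n(E,M)=H_n(E\otimes_R\mathbf P)\cong H_{n-1}(E\otimes_R\mathbf F)\cong H_{n-1}\bigl((e_1R)^*\otimes_A\mathbf F\bigr).
\]
Since $N'$ is a direct summand of the $A$-module $e_1R$, the last group contains $H_{n-1}(N'^*\otimes_A\mathbf F)$.
By Lemma~\ref{lem_A}, it is nonzero for all $n\geq3$.
\end{proof}

This proves part $(1)$ of the theorem.
Indeed, flat $R$-modules are projective, so $M$ is Ding projective.
The functors $\mathrm{Tor}^R_n(E,-)$ with $n\geq1$ vanish on Gorenstein flat modules, so by dimension shifting $M$ has no finite resolution by such modules.

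\begin{remark}
The ring $R$ is coherent on neither side, as the results recalled in the introduction require.
Its radical is not nilpotent, because the products of the $d_{\tau\sigma}$ along suitable paths are nonzero and have unbounded length.
We do not know the answer to Holm's question for semiprimary rings.
\end{remark}

Part $(2)$ uses only the algebra $\Lambda$.
Let $\Lambda'=\Lambda\ltimes(\Lambda/J)$ be the trivial extension, and let $A'=\Lambda'[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ central.
View $N$ as an $A'$-module through the projection $A'\to\Lambda$, and put
\[
R'=\begin{pmatrix}A'&N\\0&k\end{pmatrix}.
\]

\begin{lemma}\label{lem_FPD}
The ring $R'$ is perfect, $\operatorname{FPD}(R')=0$, and $\mathcal{GP}(R')\not\subseteq\mathcal{GF}(R')$.
\end{lemma}

\begin{proof}
The ring $R'$ has a nilpotent ideal with quotient $\Lambda\times k$, so it is perfect by Lemma~\ref{lem_Lambda} and Fact~\ref{fact}.
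Let $f_3$ be the idempotent of the lower right corner.
The indecomposable projective modules are the $R'f_i$ with $i=1,2,3$, and every projective module is a direct sum of copies of them \cite[Theorem~27.11]{AF}.
For $i=1,2$, let $\overline f_i$ be the class of $f_i$ in the ideal $\Lambda/J$ of $\Lambda'$, and put $s_i=\overline f_i\varepsilon$. Put $s_3=f_3$.
Then $s_if_i=s_i\neq0$ and $s_i\cdot\rad R'=0$ for all $i$.
So the $s_i$ kill the radical of every projective module, but no nonzero projective module is killed by all of them.
Hence a finite minimal projective resolution has length zero, and $\operatorname{FPD}(R')=0$.

We need one observation.
If $\partial$ is an endomorphism of a vector space $Y$ with $\partial^2=0$, then the kernel and the image of $\partial+\varepsilon$ on $Y\oplus Y\varepsilon$ agree.
Indeed, $(\partial+\varepsilon)(p+q\varepsilon)=\partial p+(p+\partial q)\varepsilon$ vanishes exactly when $p=\partial q$, that is, when $p+q\varepsilon=(\partial+\varepsilon)q$.

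Put $\overline X=\bigoplus_nX_n$, with the differential $\partial$ of $\mathbf X$.
Let $\mathbf P'$ be the complex with the projective $R'$-module $A'\otimes_\Lambda\overline X$ in every degree and with differential $\partial+\varepsilon$.
By the observation, both $\mathbf P'$ and $\Hom_{A'}(\mathbf P',A'^{(I)})$ are acyclic.
Since $\varepsilon$ kills $N$, the complex $\Hom_{A'}(\mathbf P',N^{(I)})$ has $\prod_n\Hom_\Lambda(X_n,N^{(I)})$ in every degree, with differential induced by $\partial$.
It is acyclic by Lemma~\ref{lem_Lambda}.
Hence
\[
\Hom_{R'}(\mathbf P',R'^{(I)})\cong\Hom_{A'}(\mathbf P',(A'\oplus N)^{(I)})
\]
is acyclic, and the cycle module $M'$ of $\mathbf P'$ is Gorenstein projective.

For the injective right module $E'=({}_{R'}R')^*$, the complex $E'\otimes_{R'}\mathbf P'$ has $N^*\otimes_{A'}\mathbf P'$ as a direct summand.
The homology of this summand in every degree is $\bigoplus_nH_n(N^*\otimes_\Lambda\mathbf X)\neq0$.
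So $\mathrm{Tor}_1^{R'}(E',M')\neq0$, and $M'$ is not Gorenstein flat.
\end{proof}

\begin{corollary}
Over the perfect ring $R$ of Proposition~\ref{prop_key}, one has
\[
\mathcal{PGF}(R)=\mathcal{GF}(R)\subsetneq\mathcal{DP}(R)=\mathcal{GP}(R).
\]
There is also a ring over which the classes $\mathcal{PGF}$, $\mathcal{DP}$ and $\mathcal{GP}$ are pairwise distinct.
\end{corollary}

\begin{proof}
The two equalities hold because flat $R$-modules are projective.
The inclusion is \cite[Theorem~4.4]{SS}, and it is strict by Proposition~\ref{prop_key}.

By \cite{zhang1}, there is a commutative coherent ring $S$ with $\mathcal{GP}(S)\not\subseteq\mathcal{GF}(S)$.
Since $\mathcal{DP}(S)\subseteq\mathcal{GF}(S)$ by \cite{DLM}, we have $\mathcal{DP}(S)\neq\mathcal{GP}(S)$.
All three classes are computed componentwise over a product of two rings, so they are pairwise distinct over $R\times S$.
\end{proof}

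\end{document}
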